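# A short sieve proof of the optimal bound in Linnik's microsquare problem for almost all integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun and Zhao proved that almost every integer $n$ with $4\nmid n$ and $n\not\equiv7\pmod 8$ is of the form $x^2+y^2+z^2$ with $0<z<\sqrt{\log n}\,\Psi(n)$, however slowly $\Psi$ tends to infinity. We give a short proof whose only analytic inputs are the Chebyshev–Mertens estimates modulo $4$ and the fundamental lemma of the sieve.

## 1. Introduction

Call a positive integer $n$ *admissible* if $4\nmid n$ and $n\not\equiv 7\pmod 8$. Linnik conjectured that every large odd squarefree admissible $n$ can be written as $x^2+y^2+z^2$ with $|z|\le n^\varepsilon$. Wooley [13] used the circle method to show that almost all admissible $n$ have a representation with $0<z<(\log n)(\log\log n)^{2+\varepsilon}$. Sun and Zhao [12] proved the following theorem, and showed that it fails for constant $\Psi$.

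**Theorem 1.** *Let $\Psi:[1,\infty)\to[1,\infty)$ satisfy $\Psi(n)\to\infty$. All but $o(X)$ admissible integers $n\le X$ can be written as*
$$n=x^2+y^2+z^2,\qquad x,y,z\in\mathbb Z,\qquad 0<z<\sqrt{\log n}\,\Psi(n).$$

The proof in [12], the only one we know of, is a second moment argument with Hooley's weighted version [4] of the function $r_2(m)$, which counts representations by two squares. It imports two groups of results from [4, 8, 10]:

- Power-saving asymptotics for $r_2(m)$, $r_2(m)^2$ and the shifted convolution $r_2(m)r_2(m+h)$, in progressions with moduli up to a power of $X$.
- Evaluations of several sieve sums by the Selberg–Delange method.

It then averages a singular series using Ramanujan and Gauss sums.

**What is new.** We prove Theorem 1 without any of these ingredients. We replace Hooley's weight by a sieve weight supported on divisors up to $X^{1/2-\varepsilon}$. The product of two such divisors is at most $X^{1-2\varepsilon}$, so the correlations of the weight follow from the Chinese remainder theorem and the fundamental lemma.

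The price is that the weight is positive on some integers that are not sums of two squares. However, its mean is $\gg\varepsilon^{1/2}/\sqrt{\log X}$, while the relevant false positives have density $\ll\varepsilon^{3/2}/\sqrt{\log X}$. Markov's inequality therefore removes them. We prove the lower bound for the mean directly, by a count in which every rounding error has a favourable sign.

Sections 2–4 contain the whole proof. Section 5 shows that the same tools give the sharpness result of [12] and an extension to higher powers of $z$.

**Sources of ideas.** The framework of a second moment in a fixed progression, using Green's $W$-trick [3], is that of [12]. The weights are Rosser's, as in Iwaniec's half-dimensional sieve [6]. The integers $3\bmod 4$ are a known extremal example for that sieve; see also [1]. Sifting almost to the square root and then discarding integers with two large prime factors is a device of Iwaniec [5]. Friedlander [2] and Matomäki [9] used mean squares of sieve weights in very short intervals, and as in [9] we treat the small primes separately. We use no theorem from these papers.

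## 2. Tools and set-up

The letter $p$ denotes a prime. A prime is *bad* if it is $3\bmod 4$. A positive integer is *good* if it has no bad prime factor, and *$t$-sifted* if it has no bad prime factor less than $t$. By Fermat's theorem, good integers are sums of two squares.

We use two textbook results.

**(P) Chebyshev–Mertens estimates** [11, Chapters 2, 4 and 11]. For large $t$ there are $\ll t/\log t$ primes up to $t$, and $\gg t/\log t$ bad primes in $(t/2,t]$. For $j\in\{1,3\}$ there is a constant $c_j$ with
$$\sum_{p\le t,\ p\equiv j\ (4)}\frac1p=\frac12\log\log t+c_j+o(1).$$

**(F) Fundamental lemma** [7, Fundamental Lemma 6.3]. Let $v\ge2$ and $s\ge1$. From the integers in an interval of length $N$, remove $\rho(p)\le\min(2,p-1)$ residue classes modulo each prime $p<v$. The number of integers that remain is
$$\bigl(1+O(e^{-s})\bigr)N\prod_{p<v}\Bigl(1-\frac{\rho(p)}p\Bigr)+O(v^{2s}),$$
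with absolute implied constants. (This is the usual statement at level $v^s$, with the remainder for the modulus $d$ bounded trivially by $d$.)

Let $G(t)$ be the sum of $1/k$ over odd good $k\le t$. Unique factorization gives
$$G(t)\le\prod_{p\le t,\ p\equiv1\ (4)}\Bigl(1-\frac1p\Bigr)^{-1},\qquad \sum_{k\le t}\frac1k\le G(t)\prod_{p\le t,\ p\not\equiv1\ (4)}\Bigl(1-\frac1p\Bigr)^{-1}.$$
Hence, by (P),
$$G(t)\asymp\sqrt{\log t}\qquad(t\ge2).\tag{1}$$

Fix parameters $w\ge3$, $0<\varepsilon\le1/20$ and $K\ge1$, and let $X$ be sufficiently large in terms of them. Implied constants are absolute unless a subscript indicates otherwise. Put
$$q=8\prod_{p\le w,\ p\text{ bad}}p,\qquad Y=K\sqrt{\log X}.$$

**Proposition 2.** *In each admissible class $a\bmod q$, the proportion of $n\in(X/2,X]$ for which none of the numbers $n-z^2$, $1\le z\le Y$, is good is at most*
$$O(1/w)+O(q\varepsilon)+O_\varepsilon(q/K).$$

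This implies Theorem 1. The bound can be made arbitrarily small by choosing first $w$, then $\varepsilon$, then $K$. For large $X$ we have $Y<\sqrt{\log n}\,\Psi(n)$ for all $n\in(X/2,X]$. So this interval contains $o(X)$ exceptions to the theorem, and we sum over dyadic intervals.

To prove the proposition, we set
$$D=X^{1/2-\varepsilon},\qquad u=X^{1/2-2\varepsilon},\qquad v=X^{\varepsilon^2},\qquad \Delta=\sqrt{\varepsilon/\log X}.$$
Note that $v<u<D$ and $u^3>X$.

## 3. The sieve weight

Let $\mathcal D$ consist of $1$ and all products $d=p_1\cdots p_r$ of bad primes $u>p_1>\dots>p_r$ such that
$$p_1\cdots p_{l-1}p_l^2\le D\quad\text{for every even }l\le r.$$
Every $d\in\mathcal D$ is at most $D$. This is clear for $r\le1$, and otherwise follows from the condition for the largest even $l$. Put
$$\theta(m)=\sum_{d\in\mathcal D,\ d\mid m}\mu(d).$$

**Lemma 3.** *We have $\theta(m)=1$ if $m$ is $u$-sifted, and $\theta(m)\le0$ otherwise. Moreover,*
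$$\sum_{d\in\mathcal D}\frac{\mu(d)}d\gg\Delta .$$

*Proof.* If $m$ is $u$-sifted, only $d=1$ occurs in $\theta(m)$. Otherwise let $p<u$ be the least bad prime factor of $m$. Pair each $d\in\mathcal D$ satisfying $d\mid m$ and $p\nmid d$ with $dp$. Deleting the least prime factor of a member of $\mathcal D$ leaves a member of $\mathcal D$. So all terms of $\theta(m)$ cancel, except those $d$ with $dp\notin\mathcal D$. Such a $d$ has an odd number of prime factors and satisfies $dp^2>D$. It contributes $-1$, so $\theta(m)\le0$.

Suppose that such a $d$ exists and that $m\equiv3\pmod4$. Since $dp\equiv1\pmod 4$, the quotient $m/(dp)$ is $3\bmod4$. It therefore has a bad prime factor, which is at least $p$. Thus $m\ge dp^2>D$. It follows that *on the integers $m\le D$ with $m\equiv3\pmod 4$, the function $\theta$ is exactly the indicator of the $u$-sifted integers.*

We now estimate in two ways the sum
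$$S=\sum_{1\le m\le D,\ m\equiv3\ (4)}\Bigl(3-\frac{2m}D\Bigr)\theta(m).$$
All its terms are nonnegative. Consider the products $m=kp$, where $k\le X^\varepsilon/2$ is odd and good, and $p\in(D/(2k),D/k]$ is bad. They are distinct and congruent to $3\bmod 4$, and they are $u$-sifted because $D/(2k)\ge u$. By (P) and (1),
$$S\gg\frac D{\log X}\,G(X^\varepsilon/2)\gg D\Delta.\tag{2}$$

For the upper bound, define
$$T_c(t)=\sum_{1\le k\le t,\ k\equiv c\ (4)}\Bigl(3-\frac{2k}t\Bigr)\qquad(c=1,3).$$
We claim that
$$T_3(t)\le t/2\le T_1(t)\qquad(t\ge1).\tag{3}$$
If $T_c(t)$ has $j$ terms, then $t=4j+\xi$ with $c-4\le\xi<c$. Summing the progression gives
$$2tT_c(t)-t^2=6jt-4j(c+2j-2)-t^2=2j(4-2c-\xi)-\xi^2 .$$
For $c=3$ this is at most $0$, since $\xi\ge-1$. For $c=1$ we have $j\ge1$ and $-3\le\xi<1$, so it is at least $5-(\xi+1)^2>0$. This proves (3).

Expand $\theta$ in $S$ and write $m=dk$. Since $d\equiv\mu(d)\pmod4$ for $d\in\mathcal D$, inequality (3) gives
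$$S=\sum_{\substack{d\in\mathcal D\\ \mu(d)=1}}T_3(D/d)-\sum_{\substack{d\in\mathcal D\\ \mu(d)=-1}}T_1(D/d)\le\frac D2\sum_{d\in\mathcal D}\frac{\mu(d)}d .$$
Comparison with (2) finishes the proof. ∎

Next we count the false positives.

**Lemma 4.** *Let $\mathcal B$ be the set of positive integers $m\le X$ with $m\equiv1,2$ or $5\pmod 8$ that are $u$-sifted but not good. Then $|\mathcal B|\ll\varepsilon\Delta X$.*

*Proof.* The odd part of $m\in\mathcal B$ is $1\bmod4$, so $m$ has an even number of bad prime factors, counted with multiplicity. Since $u^3>X$, it has exactly two. Thus $m=kpp'$, where $u\le p\le p'$, $p\le\sqrt X$, and $k\le X/u^2=X^{4\varepsilon}$ is good.

Given $k$ and $p$, we have $X/(kp)\ge X^{3/10}$, so there are $\ll X/(kp\log X)$ choices of $p'$. The sum of $1/k$ over all good $k\le t$ is at most $2G(t)$. By (1) and (P),
$$|\mathcal B|\ll\frac X{\log X}\,G(X^{4\varepsilon})\sum_{u\le p\le\sqrt X}\frac1p\ll\frac X{\log X}\sqrt{\varepsilon\log X}\cdot\varepsilon=\varepsilon\Delta X.\qquad ∎$$

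To make the weight bounded, put $f(m)=\theta(m)$ if $m$ is $v$-sifted, and $f(m)=0$ otherwise. An integer $1\le m\le X$ has at most $\varepsilon^{-2}$ prime factors that are at least $v$, so
$$|f(m)|\le2^{1/\varepsilon^2}\qquad(1\le m\le X).\tag{4}$$
By Lemma 3 we have discarded only nonpositive values. Hence
$$\theta(m)\le f(m)\le\mathbf 1_{m\text{ is }u\text{-sifted}}.\tag{5}$$

Let $\mathcal D'$ be the set of $v$-sifted members of $\mathcal D$, so that
$$f(m)=\mathbf 1_{m\text{ is }v\text{-sifted}}\sum_{d\in\mathcal D',\ d\mid m}\mu(d).\tag{6}$$
Put
$$L=\sum_{d\in\mathcal D'}\frac{\mu(d)}d,\qquad V=\prod_{w<p<v,\ p\text{ bad}}\Bigl(1-\frac1p\Bigr).$$
Average the inequality $\theta\le f$ over a common period. Lemma 3, (6) and the Chinese remainder theorem give
$$\Delta\ll\sum_{d\in\mathcal D}\frac{\mu(d)}d\le L\prod_{p<v,\ p\text{ bad}}\Bigl(1-\frac1p\Bigr).$$
The last product is at most $V$, and by (P) it is $\asymp(\varepsilon^2\log X)^{-1/2}$. Therefore $L>0$, and
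$$VL\gg\Delta,\qquad L\gg\varepsilon^{3/2}.\tag{7}$$
Finally, (P) gives
$$\sum_{d\in\mathcal D'}\frac1d\le\prod_{v\le p<u,\ p\text{ bad}}\Bigl(1+\frac1p\Bigr)\ll\frac1\varepsilon.\tag{8}$$

## 4. The second moment

Fix an admissible class $a\bmod q$. Choose $b\bmod q$ so that $a-b^2\equiv1,2$ or $5\pmod8$ and no bad prime $p\le w$ divides $a-b^2$. This is possible because, modulo $8$ and modulo each such $p$, one of the choices $b\equiv0$, $b\equiv1$ works. Let
$$\mathcal Z=\{1\le z\le Y:\ z\equiv b\ (\mathrm{mod}\ q)\},\qquad J=|\mathcal Z|=Y/q+O(1).$$
We write $\mathbb E$ and $\mathbb P$ for expectation and probability when $n$ is uniform among the integers $n\equiv a\pmod q$ in $(X/2,X]$.

**Lemma 5.** *For distinct $z_1,z_2\in\mathcal Z$,*
$$\mathbb E f(n-z_1^2)=(1+O(\varepsilon))VL,\qquad \mathbb E f(n-z_1^2)^2\ll_\varepsilon VL,$$
$$\mathbb E f(n-z_1^2)f(n-z_2^2)\le(1+O(\varepsilon))(VL)^2\,\sigma(z_1^2-z_2^2),$$
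*where $\sigma(h)=\prod_{p\mid h,\ p>w}(1-1/p)^{-1}$.*

*Proof.* Let $k\in\{1,2\}$. Let $\rho(p)$ be the number of distinct residues among $z_1^2,\dots,z_k^2$ modulo $p$, and put
$$V_k=\prod_{w<p<v,\ p\text{ bad}}\Bigl(1-\frac{\rho(p)}p\Bigr)\gg\frac1{\log X}.$$
Then $V_1=V$. Also $V_2\le V^2\sigma(z_1^2-z_2^2)$, because $1-2/p\le(1-1/p)^2$.

For $d_1,\dots,d_k\in\mathcal D'$, consider the event that each $n-z_i^2$ is $v$-sifted and divisible by $d_i$. If $k=2$ and $(d_1,d_2)>1$, the event is empty, since $0<|z_1^2-z_2^2|<v$.

Otherwise the congruences on $n$ define one progression $n=n_0+qd_1\cdots d_k\,t$. The integer $t$ ranges over an interval of length
$$N=\frac X{2qd_1\cdots d_k}\ge\frac{X^{2\varepsilon}}{2q}.$$
The bad primes $p\le w$ impose no condition on $t$, by the choice of $b$. Each bad prime $w<p<v$ is coprime to $qd_1\cdots d_k$, and so excludes $\rho(p)$ classes of $t$.

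Apply (F) with $s=1/(2\varepsilon)$. We have $e^{-s}\ll\varepsilon^6$ and $v^{2s}=X^\varepsilon=o(NV_k)$. So the event has probability
$$\bigl(1+O(\varepsilon^6)\bigr)\frac{V_k}{d_1\cdots d_k}.\tag{9}$$

Multiply by $\mu(d_1)\cdots\mu(d_k)$ and sum. For $k=2$ we may restore the pairs with a common factor, since by (8) their sum of $1/(d_1d_2)$ is $\ll\varepsilon^{-2}\sum_{p\ge v}p^{-2}=o(1)$. Using (6), (8) and then (7), we obtain
$$\mathbb E\prod_{i=1}^kf(n-z_i^2)=V_k\bigl(L^k+O(\varepsilon^4)\bigr)=(1+O(\varepsilon))V_kL^k .$$
This proves the first and third claims. The second follows from (4), the case $k=d_1=1$ of (9), and $L\gg\varepsilon^{3/2}$. ∎

*Proof of Proposition 2.* We first average $\sigma$. For distinct $z_1,z_2\in\mathcal Z$,
$$\sigma(z_1^2-z_2^2)=\sum_{r\mid z_1^2-z_2^2}\frac1{\varphi(r)},$$
where $r$ runs over squarefree integers whose prime factors all lie in $(w,2Y]$. Given $r$ and $z_1$, the divisibility confines $z_2$ to at most $2^{\omega(r)}$ classes modulo $r$, where $\omega(r)$ is the number of prime factors of $r$. Each class contains at most $J/r+1$ members of $\mathcal Z$, since $(r,q)=1$. Hence
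$$\sum_{z_1\ne z_2}\sigma(z_1^2-z_2^2)\le J^2\prod_{p>w}\Bigl(1+\frac2{p(p-1)}\Bigr)+J\prod_{p\le2Y}\Bigl(1+\frac2{p-1}\Bigr)\le\bigl(1+O(1/w)\bigr)J^2,\tag{10}$$
because the last product is $\ll(\log Y)^2=o(J)$.

Now put
$$R(n)=\sum_{z\in\mathcal Z}f(n-z^2),\qquad M=JVL.$$
By (7), $M\gg J\Delta\gg K\sqrt\varepsilon/q$. Lemma 5 and (10) give
$$\mathbb ER=(1+O(\varepsilon))M,\qquad \mathbb ER^2\le\bigl(1+O(\varepsilon+1/w)\bigr)M^2+O_\varepsilon(M).$$
By Chebyshev's inequality,
$$\mathbb P(R\le M/2)\le\frac{4\,\mathbb E(R-M)^2}{M^2}\le O(\varepsilon+1/w)+O_\varepsilon(q/K).\tag{11}$$

Let $B(n)$ be the number of $z\in\mathcal Z$ with $n-z^2\in\mathcal B$. By Lemma 4,
$$\mathbb EB\ll\frac{qJ|\mathcal B|}X\ll q\varepsilon J\Delta\ll q\varepsilon M.$$
By Markov's inequality,
$$\mathbb P(B>M/2)\ll q\varepsilon.\tag{12}$$

Suppose that none of the numbers $n-z^2$, $z\in\mathcal Z$, is good. They are all congruent to $1,2$ or $5\bmod 8$, so those that are $u$-sifted lie in $\mathcal B$. By (5), $R(n)\le B(n)$. Thus $R(n)\le M/2$ or $B(n)>M/2$. Adding (11) and (12) proves Proposition 2, and with it Theorem 1. ∎

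## 5. Complements

Nothing in this section is needed for Theorem 1.

**Higher powers.** The proof works with $z^k$ in place of $z^2$ for any fixed $k\ge3$, with constants depending on $k$. The only change is in the derivation of (10), where $2^{\omega(r)}$ and $2Y$ become $k^{\omega(r)}$ and $Y^k$.

For odd $k$, the power $b^k$ takes the values $0,1,3,5,7$ modulo $8$, so a suitable $b$ exists for every class $a$. In that case almost all positive integers, with no congruence condition, are of the form $x^2+y^2+z^k$ with $0<z<\sqrt{\log n}\,\Psi(n)$.

**Sharpness.** The same two tools recover [12, Theorem 1.3].

**Theorem 6** (Sun–Zhao). *For each $C>0$ there is $\delta>0$ with the following property. For every $a_0$ and all large $X$, at least $\delta X$ integers $n\equiv a_0\pmod8$ in $(X/2,X]$ have no representation $x^2+y^2+z^2$ with $|z|\le C\sqrt{\log X}$.*

*Proof.* Let $W$ be the product of the bad primes up to $w$, let $Q=8W^2$, and take $X$ large in terms of $C$ and $w$. Consider the $X/(2Q)+O(1)$ integers $n\in(X/2,X]$ with $n\equiv a_0\pmod8$ and $n\equiv1\pmod{W^2}$.

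A bad prime divides a positive sum of two squares to an even power. So in any representation of such an $n$, and for each $p\mid W$, the integer $z$ avoids the $2(p-1)$ classes modulo $p^2$ on which $p$ exactly divides $1-z^2$. By (P), this leaves $\ll C\sqrt{\log X}/\log w$ values of $z$.

Fix one of them. If $n-z^2$ is a sum of two squares, it equals $\ell^2m$, where $(\ell,Q)=1$ and $m$ has no bad prime factor exceeding $w$. The values $\ell>X^{1/4}$ account for $O(X^{3/4})$ integers $n$. For each smaller $\ell$, the integer $m\le X/\ell^2$ lies in a fixed class modulo $Q$. By (F) with $v=X^{1/10}$ and $s=1$, the number of such $m$ is
$$\ll\frac X{Q\ell^2}\sqrt{\frac{\log w}{\log X}}+X^{1/5}.$$
Summing over $\ell$ and $z$ shows that $\ll CX/(Q\sqrt{\log w})$ of our integers $n$ are represented. For $w$ large in terms of $C$, this count is at most $X/(4Q)$, and we may take $\delta=1/(5Q)$. ∎
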